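\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Nrq}{\mathcal N^r_q}
\newcommand{\Prq}{\mathbb P^r_q}
\newcommand{\Lrq}{\mathbb L^r_q}
\newcommand{\DD}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\m}{\mathbf m}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Vertices}{vert}

\begin{document}

\title[The largest Betti numbers of powers of monomial ideals]
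{The smallest simplicial resolution and the largest Betti numbers of powers of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the simplicial complexes that support a free resolution of the $r^{th}$
power of every ideal generated by $q$ monomials there is a smallest one. Its
faces are the empty lattice polytopes in a dilated simplex, and its face numbers
are sharp bounds on the Betti numbers of these powers. Our main result estimates
these numbers for fixed $q$ and growing $r$. The largest total Betti number is
$r^{\Theta(2^q)}$. In each homological degree $i$ we find the exponent of $r$ up
to an absolute constant factor, and asymptotically when $i=o(2^q)$. For
$i\le 2q-5$ we find the exact order of growth, which for $i=q-1$ is
$r^{(q-1)^2}\log r$. For square-free ideals we give a complex with only
$O(r^{q-1})$ faces, and we prove an asymptotic formula for the Betti numbers of
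powers of extremal ideals that was proposed by Chau, Duval, Faridi, Holleben,
Morey and \c{S}ega.
\end{abstract}

\maketitle

\section{Introduction}

The minimal free resolution of an ideal records its generators and all the
successive relations among them, and the Betti numbers say how many of these
there are. For monomial ideals, questions about resolutions can often be
translated into combinatorics. Taylor \cite{T} built a resolution from a simplex,
and Bayer, Peeva and Sturmfels \cite{BPS} gave a topological test that decides
which subcomplexes of the simplex can be used in its place.

Taylor's construction solves an extremal problem. If $I$ is generated by $q$
monomials then $\beta_i(I)\le\binom q{i+1}$, and equality holds when the
generators are variables. It does not solve the same problem for $I^r$, because
the $\binom{q+r-1}{r}$ natural generators of $I^r$ are far from independent.
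Cooper, El Khoury, Faridi, Mayes-Tang, Morey, \c{S}ega and Spiroff \cite{Lr}
asked for a much smaller complex, depending only on $q$ and $r$, that resolves
$I^r$ for all such $I$. They constructed one, called $\Lrq$, that works when $I$
is square-free. We study the optimal form of their question.

\begin{question}
What is the smallest simplicial complex that supports a free resolution of $I^r$
for every ideal $I$ generated by $q$ monomials? How large can the Betti numbers
of $I^r$ be?
\end{question}

For $r=1$ the answer is Taylor's. For $r=2$ it was found by Cooper, Faridi and
Mahmood \cite{CFM}. For square-free ideals, the largest Betti numbers are those
of the powers of the \emph{extremal ideal} $\E_q$ of \cite{Lr}, and they are
computed for $r\le2$ or $q\le 4$ in \cite{Lr,EFSS} and for $r=3$ in \cite{CDF}.

A small case shows what to expect. Let $I=(m_1,m_2,m_3)$. The monomial $m_1m_2$
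always divides $\lcm(m_1^2,m_2^2)$, because $(1,1,0)$ is the midpoint of
$(2,0,0)$ and $(0,2,0)$. For square-free generators it also divides
$\lcm(m_1^2,m_2m_3)$. This second relation does not come from convexity, and it
fails for $I=(xy_1,\,x^2y_2,\,y_3)$. In general, the relations that hold for all
monomial ideals are exactly those explained by convex hulls. This leads to the
complex $\Prq$ whose faces are the vertex sets of the lattice polytopes in the
$r^{th}$ dilate of the standard $(q-1)$-simplex that contain no other lattice
points. Theorem~\ref{t:smallest} shows that $\Prq$ is the smallest complex asked
for, and that
\[
b_i(q,r):=\max\{\beta_i(I^r) : I \text{ is generated by $q$ monomials}\}
\]
is the number of its $i$-dimensional faces.

The difficulty lies in counting these faces. For a fixed ideal, the Betti numbers
of $I^r$ are $O(r^{q-1})$ by a theorem of Kodiyalam \cite{K}. The constant
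depends on $I$, and the uniform bound turns out to be of a different order. Our
main result, Theorem~\ref{t:main}, states that for fixed $q\ge3$ and $i<2^{q-1}$,
up to constant factors,
\[
r^{(i+1)\mu}\ \le\ b_i(q,r)\ \le\ r^{(i+1)(\mu+5)} .
\]
Here $\mu$ is the largest integer in $\{2,\dots,q-1\}$ with
$\mu\,2^{q-1-\mu}\ge i+1$, and $\mu=1$ if there is none. The ratio of the two
exponents is at most $6$, and it tends to $1$ when $q\to\infty$ and $i=o(2^q)$.
The largest total Betti number is $r^{\Theta(2^q)}$. In low homological degrees
Theorem~\ref{t:low} gives the exact order of growth. For $q\ge4$ the results
compare with the Taylor bound as follows.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
homological degree & order of the Taylor bound & order of $b_i(q,r)$\\
\hline
$i\le q-2$ & $r^{(i+1)(q-1)}$ & $r^{(i+1)(q-1)}$\\
$i=q-1$ & $r^{q(q-1)}$ & $r^{(q-1)^2}\log r$\\
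$q\le i\le 2q-5$ & $r^{(i+1)(q-1)}$ & $r^{(i+1)(q-2)+1}$\\
$i=2^{q-1}-1$ & $r^{(q-1)2^{q-1}}$ & $r^{\Theta(2^q)}$\\
\hline
\end{tabular}
\end{center}

\noindent Thus the Taylor bound can be improved by more than a constant factor
exactly from degree $q-1$ on. The logarithm shows that the sharp bounds are not
always given by polynomials or quasi-polynomials in $r$. We do not determine the
exact exponent in every degree; see Remark~\ref{r:open}.

Square-free ideals behave differently. The complex $\Lrq$ has a number of faces
that is exponential in $r^{q-1}$, and Theorem~\ref{t:linear} replaces it by a
complex with $O(r^{q-1})$ faces. In the opposite range, with $r$ fixed and $q$
large, Theorem~\ref{t:extremal} proves the asymptotic formula proposed in
\cite[Question 1.7(2)]{CDF}.

Several of our tools come from discrete geometry. The complex $\Prq$ is the
complex of free sets of a convex geometry, and such complexes are known to be
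contractible \cite{ER}. The parity argument that bounds the size of its faces is
the one behind the integer Helly theorem of Doignon, Bell and Scarf
\cite{D,B,S}, and Peeva and Sturmfels \cite{PS} used it to bound the length of
resolutions of lattice ideals. We also rely on the finiteness theorem of Nill and
Ziegler \cite{NZ} for hollow polytopes. The main new step is
Theorem~\ref{t:flats}, which shows that an empty lattice polytope with many
vertices has a vertex that the others confine to a few affine subspaces of small
dimension.

Section~\ref{s:background} recalls simplicial resolutions. In
Section~\ref{s:complex} we define $\Prq$ and prove that it is optimal.
Section~\ref{s:flats} contains the geometric argument, and
Section~\ref{s:bounds} derives the bounds on Betti numbers.
Section~\ref{s:squarefree} treats square-free ideals.

\section{Simplicial resolutions}\label{s:background}

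All ideals are monomial ideals in polynomial rings, in any finite number of
variables, over a fixed field. We index Betti numbers so that $\beta_0(J)$ is the
number of minimal generators of $J$.

Let $\Delta$ be a simplicial complex whose vertices are labeled by monomials that
generate $J$, possibly with redundancies. A face $\sigma$ is labeled by the least
common multiple $M_\sigma$ of the labels of its vertices. The complex $\Delta$
{\bf supports a free resolution} of $J$ if its chain complex, homogenized by
these labels, is a free resolution of $J$. In that case $\beta_i(J)$ is at most
the number $f_i(\Delta)$ of $i$-dimensional faces. For a monomial $M$, let
$\Delta_M$ be the subcomplex induced on the vertices whose labels divide $M$.

\begin{theorem}[{\bf Criterion for a resolution}, {\cite[Lemma 2.2]{BPS}};
see also {\cite[Section 3]{Lr}}]\label{t:BPS}
The complex $\Delta$ supports a free resolution of $J$ if and only if $\Delta_M$
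is empty or acyclic for every monomial $M$. The resolution is minimal if and only
if no face has the same label as one of its proper subfaces.
\end{theorem}

The {\bf Scarf complex} of $J$ consists of the sets of minimal generators whose
least common multiple is shared by no other such set.

\begin{theorem}[{\bf Scarf complexes}, {\cite[Section 3]{BPS}}]\label{t:Scarf}
The Scarf complex of $J$ has at most $\beta_i(J)$ faces of dimension $i$. If no
variable occurs with the same positive exponent in two minimal generators of $J$,
then the Scarf complex supports a minimal free resolution of $J$.
\end{theorem}

\begin{notation}
Let $q\ge2$ and $r\ge1$, and put $[q]=\{1,\dots,q\}$ and $d=q-1$.
\begin{itemize}
\item $\Nrq$ is the set of $a\in\ZZ_{\ge0}^q$ with $a_1+\dots+a_q=r$.
\item If $I=(m_1,\dots,m_q)$, then $\m^a=m_1^{a_1}\cdots m_q^{a_q}$. In a complex
on the vertex set $\Nrq$, the vertex $a$ is labeled by $\m^a$.
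\item $f\ll g$ means that $f\le Cg$ for all large $r$, where $C$ depends only on
$q$. We write $f\asymp g$ if $f\ll g\ll f$.
\item $\conv$, $\aff$ and $\relint$ denote convex hull, affine hull and relative
interior. The standard basis vectors are $e_1,e_2,\dots$, and $|x|$ is the
maximum norm of a vector $x$.
\end{itemize}
\end{notation}

\section{The complex $\Prq$ supporting a free resolution of $I^r$}\label{s:complex}

\begin{definition}[{\bf The simplicial complex $\Prq$}]
A finite set $\sigma\subseteq\ZZ^n$ is {\bf primitive} if every lattice point of
$\conv\sigma$ is a vertex of $\conv\sigma$. A subset of a primitive set is
primitive. We let $\Prq$ be the simplicial complex of primitive subsets of
$\Nrq$.
\end{definition}

The midpoint of two lattice points that are congruent modulo $2$ is a lattice
point. Hence the points of a primitive set lie in distinct classes modulo $2$,
and a primitive subset of $\ZZ^n$ has at most $2^n$ elements.

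\begin{example}
The complex $\mathbb P^2_3$ has three facets. Each consists of $(1,1,0)$,
$(1,0,1)$, $(0,1,1)$ and one of the points $2e_j$. Its face numbers are
$6,12,10,3$. Those of the Taylor simplex are $6,15,20,15,6,1$, and those of
$\mathbb L^2_3$, which serves only for square-free ideals, are $6,9,4$.
\end{example}

The next lemma is a special case of the contractibility result mentioned in the
introduction.

\begin{lemma}\label{l:collapse}
Let $X$ be a nonempty finite set with $X=\ZZ^n\cap\conv X$. Then the simplex on
$X$ collapses onto the complex of primitive subsets of $X$.
\end{lemma}

\begin{proof}
Let $P\subseteq\conv X$ be a lattice polytope. The subsets of $X$ with convex
hull $P$ are the sets between $\Vertices P$ and $P\cap\ZZ^n$. They are primitive
exactly when these two sets are equal. List the polytopes for which the two sets
differ as $P_1,\dots,P_t$, so that each one precedes those it properly contains.
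Remove the faces with hull $P_1$, then those with hull $P_2$, and so on.

A face containing $\Vertices P_j$ is not primitive, and its hull contains $P_j$.
If it is still present at step $j$, its hull must therefore be $P_j$. At that
moment $\Vertices P_j$ is properly contained in the unique facet
$P_j\cap\ZZ^n$, so step $j$ is a collapse.
\end{proof}

\begin{theorem}[{\bf $\Prq$ is the smallest universal complex}]\label{t:smallest}
Let $q\ge2$ and $r\ge1$.
\begin{enumerate}
\item $\Prq$ supports a free resolution of $I^r$ for every ideal $I$ generated by
$q$ monomials.
\item There is an ideal $J$, minimally generated by $q$ monomials, such that
$\Prq$ supports a minimal free resolution of $J^r$.
\item Every simplicial complex with vertex set $\Nrq$ that supports a free
resolution of $J^r$ contains $\Prq$.
\end{enumerate}
In particular $b_i(q,r)=f_i(\Prq)$, and $J$ attains all these maxima at once.
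\end{theorem}

\begin{proof}
(1) The exponent of a variable in $\m^a$ is a linear function of $a$. Hence, for
any monomial $M$, the set $X=\{a\in\Nrq:\m^a\mid M\}$ is the set of lattice
points of a polytope. By Lemma~\ref{l:collapse}, $(\Prq)_M$ is empty or
contractible, and Theorem~\ref{t:BPS} applies.

(2) For each nonempty $\sigma\subseteq\Nrq$ and each
$a\in\Nrq\setminus\conv\sigma$, choose $w\in\ZZ^q$ with $w\cdot a>w\cdot b$ for
all $b\in\sigma$. Adding a multiple of $(1,\dots,1)$, we may take $w\ge0$. Let
$w_1,\dots,w_n$ be these vectors together with $e_1,\dots,e_q$, and set
\[
m_j=\prod_{l=1}^n x_l^{\,w_l\cdot e_j},\qquad J=(m_1,\dots,m_q).
\]
Each $m_j$ involves a variable that the others do not, so the generators are
minimal. The exponent of $x_l$ in $\m^a$ is $w_l\cdot a$. Therefore
\begin{equation}\label{e:hull}
\m^a\mid M_\sigma\iff a\in\conv\sigma .
\end{equation}
If $\sigma$ is primitive, the right side says that $a\in\sigma$. Distinct faces
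of $\Prq$ thus have distinct labels, and the resolution is minimal.

(3) Suppose $\Delta$ does not contain $\Prq$, and let $\sigma$ be a minimal
primitive set that is not a face of $\Delta$. By \eqref{e:hull},
$\Delta_{M_\sigma}$ is the boundary of the simplex on $\sigma$, which has at
least two vertices. It is neither empty nor acyclic, so $\Delta$ does not support
a resolution of $J^r$.
\end{proof}

\section{The flats of a primitive set}\label{s:flats}

A point in a cube of side $r$ in $\ZZ^d$ has about $r^d$ possible positions. In
this section we show that some point of a large primitive set has far fewer, once
the other points are known. We attach an affine subspace to each point, show that
the other points nearly determine it, and then prove that few of these subspaces
can have large dimension.

We need a form of Doignon's theorem \cite{D} that counts only the parity classes
that occur. The proof is Hoffman's argument \cite{H}.

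\begin{lemma}[{\bf Integer Helly theorem}]\label{l:helly}
Let $C\subseteq\RR^n$ be a convex set whose lattice points lie in at most $h$
classes modulo $2$, where $h\ge1$. If finitely many convex subsets of $C$ have no
common lattice point, then some $h$ or fewer of them have none.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_t$ be a minimal such family. We may assume $t\ge2$. Choose
lattice points $x_i\in\bigcap_{j\ne i}C_j$. Then $x_1,\dots,x_t$ lie in $C$, and
no lattice point lies in all the sets $D_i=\conv\{x_j:j\neq i\}$. Among all
$t$-tuples of lattice points with these two properties, take one whose convex
hull $P$ has the fewest lattice points. Since $x_i\in D_j$ for $j\ne i$, we have
$x_i\notin D_i$. So the $x_i$ are distinct vertices of $P$.

Suppose that $P$ has other lattice points. Among them choose $y$ lying in as many
of the $D_i$ as possible, and say $y\notin D_1$. Replacing $x_1$ by $y$ gives a
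tuple whose hull has fewer lattice points, so the corresponding sets $D_i'$ have
a common lattice point $z$. Now $D_1'=D_1$, and $D_i'\subseteq D_i$ whenever
$y\in D_i$. Thus $z$ lies in more of the $D_i$ than $y$ does, which forces
$z=x_j$ for some $j$. But $D_j'$ is the hull of points of $P$ different from the
vertex $x_j$, so $x_j\notin D_j'$, a contradiction.

Hence $\{x_1,\dots,x_t\}$ is primitive, and $t\le h$.
\end{proof}

A lattice polytope of positive dimension is {\bf hollow} if its relative interior
contains no lattice point. A {\bf lattice projection} is an affine map that takes
the lattice of its domain onto the lattice of its target.

\begin{theorem}[{\bf Nill and Ziegler} \cite{NZ}]\label{t:NZ}
For each $n$, up to unimodular equivalence, only finitely many hollow lattice
polytopes of dimension $n$ admit no lattice projection onto a hollow lattice
polytope of dimension $n-1$.
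\end{theorem}

Applying this repeatedly gives an integer $\omega\ge1$, depending only on $d$,
with the following property. For every primitive set $\tau\subseteq\ZZ^d$ with at
least two points, there are $j\in\{1,\dots,d\}$ and a lattice projection
\[
\pi_\tau\colon\aff\tau\longrightarrow\RR^j
\]
such that $\pi_\tau(\conv\tau)$ is a hollow polytope contained in $[0,\omega]^j$.
Here the lattice of $\aff\tau$ is $\ZZ^d\cap\aff\tau$. Fix one such map for each
$\tau$, and let $U_\tau$ be the kernel of its linear part. Since $\pi_\tau$ maps
the relative interior of $\conv\tau$ to the interior of its image,
\begin{equation}\label{e:hollow}
\big(\relint(\conv\tau)+U_\tau\big)\cap\ZZ^d=\emptyset .
\end{equation}

A {\bf lattice flat} is a set $x+U$, where $x\in\ZZ^d$ and $U$ is a rational
linear subspace of $\RR^d$, called its {\bf direction}. A point $v\in\tau$ is an
{\bf apex} of $\tau$ if $v\notin\aff(\tau\setminus\{v\})$.

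\begin{definition}[{\bf The flat of a vertex}]
Let $\sigma\subseteq\ZZ^d$ be primitive and let $v\in\sigma$. Define $U_v$ to be
the intersection of the spaces $U_\tau$ over all $\tau\subseteq\sigma$ such that
$v\in\tau$ and $v$ is not an apex of $\tau$. If there is no such $\tau$, put
$U_v=\RR^d$. The {\bf flat of $v$ in $\sigma$} is the lattice flat $A_v=v+U_v$.
\end{definition}

\begin{lemma}\label{l:record}
There is a constant $C$, depending only on $d$, with the following property. Fix
a primitive set $\sigma'\subseteq\ZZ^d$, and let $v\notin\sigma'$ range over the
points for which $\sigma'\cup\{v\}$ is primitive. Then the flat of $v$ in
$\sigma'\cup\{v\}$ takes at most $C$ values.
\end{lemma}

\begin{proof}
The flat $A_v$ is the intersection of the fibers $\pi_\tau^{-1}(\pi_\tau(v))$
over the sets $\tau$ in its definition. Record the subsets $\tau\setminus\{v\}$
of $\sigma'$ that occur. For each of them, record $j$ and the values of
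$\pi_\tau$ at the points of $\tau$, which lie in $\{0,\dots,\omega\}^j$. Since
$\aff\tau=\aff(\tau\setminus\{v\})$, this record determines $\pi_\tau$ and the
fiber. As $|\sigma'|\le2^d$, the number of possible records is bounded in terms
of $d$.
\end{proof}

\begin{theorem}[{\bf Few vertices have large flats}]\label{t:flats}
Let $\sigma\subseteq\ZZ^d$ be primitive and let $1\le t\le d$. Then
\[
\#\{v\in\sigma:\dim A_v\ge t\}\ \le\ (t+2)\,2^{d-t+1}.
\]
\end{theorem}

\begin{proof}
For $\rho\subseteq\sigma$ put
\[
W_\rho=\sum_{v\in\rho}U_v,\qquad K(\rho)=\conv\Big(\bigcup_{v\in\rho}A_v\Big).
\]
Say that a nonempty set $\tau\subseteq\sigma$ \emph{carries} a point $x$ if
$x\in\relint(\conv\tau)+W_\tau$. The points of $\relint(\conv\tau)$ are the
convex combinations of $\tau$ with all coefficients positive. Hence
$x\in K(\rho)$ if and only if some subset of $\rho$ carries $x$. If two sets
carry $x$, then averaging shows that their union does. So for $x\in K(\rho)$
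there is a largest subset of $\rho$ that carries $x$.

A set $\tau$ that carries a lattice point has an apex. Otherwise $|\tau|\ge2$ and
$U_v\subseteq U_\tau$ for all $v\in\tau$. Then $W_\tau\subseteq U_\tau$, contrary
to \eqref{e:hollow}.

We will remove the lattice flats from $K(\sigma)$ by deleting points of $\sigma$,
starting with the flats of largest dimension. In the next two claims, $1\le s\le d$
and $\rho\subseteq\sigma$ is a set such that
\begin{equation}\label{e:nobig}
\text{$K(\rho)$ contains no lattice flat of dimension greater than $s$.}
\end{equation}

\subsection*{Claim 1 (One lattice point can be removed cheaply)}
\emph{For each $x\in\ZZ^d$ there is $R\subseteq\rho$ with $|R|\le s+1$ and
$x\notin K(\rho\setminus R)$.}

\subsubsection*{Proof of Claim 1}
We may assume $x\in K(\rho)$. Put $\rho_0=\rho$. As long as $x\in K(\rho_j)$, let
$\tau_j$ be the largest subset of $\rho_j$ that carries $x$, choose an apex $v_j$
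of $\tau_j$, and put $\rho_{j+1}=\rho_j\setminus\{v_j\}$. By maximality,
$\tau_{j+1}\subseteq\tau_j\setminus\{v_j\}$ whenever $\tau_{j+1}$ is defined.

Let $W=W_{\tau_0}$. The set $\tau_0$ carries every point of the lattice flat
$x+W$, so $\dim W\le s$ by \eqref{e:nobig}. Since $W_{\tau_j}\subseteq W$, we can
choose
\[
y_j\in\relint(\conv\tau_j)\cap(x+W).
\]
Because $v_j$ is an apex, $y_j$ does not lie in $\aff(\tau_j\setminus\{v_j\})$,
whereas $y_l$ does for every $l>j$. Hence $y_0,y_1,\dots$ are affinely
independent points of $x+W$, and there are at most $s+1$ of them. Take for $R$
the set of the $v_j$.

\subsection*{Claim 2 (All flats of dimension $s$ can be removed)}
\emph{There is $R\subseteq\rho$ with $|R|\le(s+1)2^{d-s}$ such that
$K(\rho\setminus R)$ contains no lattice flat of dimension $s$ or more.}

\subsubsection*{Proof of Claim 2}
Let $U$ be the direction of an $s$-dimensional lattice flat contained in
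$K(\rho)$. Give $\RR^d/U$ the lattice that is the image of $\ZZ^d$. For
$\rho'\subseteq\rho$, let $C_U(\rho')\subseteq\RR^d/U$ be the set of cosets of
$U$ contained in $K(\rho')$. This set is convex, and its lattice points are the
lattice flats with direction $U$ in $K(\rho')$. Let $h_U\ge1$ be the number of
classes modulo $2$ represented by the lattice points of $C_U(\rho)$.

The group $U\cap\ZZ^d$ is a direct summand of $\ZZ^d$ of rank $s$. Hence the
lattice flats with direction $U$ in $K(\rho)$ together meet exactly $2^sh_U$
classes of $\ZZ^d/2\ZZ^d$. Different directions meet disjoint sets of classes.
Indeed, if $x+U$ and $x'+U'$ lie in $K(\rho)$ and $x\equiv x'\pmod 2$, then
$K(\rho)$ contains the lattice flat
\[
\tfrac12(x+x')+U+U',
\]
so $U=U'$ by \eqref{e:nobig}. It follows that $\sum_U h_U\le2^{d-s}$.

By Claim 1, the convex subsets $C_U(\rho\setminus R')$ of $C_U(\rho)$, for
$|R'|\le s+1$, have no common lattice point. By Lemma~\ref{l:helly}, at most
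$h_U$ of them already have none. The union $R_U$ of the corresponding sets $R'$
has at most $(s+1)h_U$ elements, and $K(\rho\setminus R_U)$ contains no lattice
flat with direction $U$. Take $R=\bigcup_U R_U$.

\medskip
To finish, note that \eqref{e:nobig} holds for $\rho=\sigma$ and $s=d$. Apply
Claim 2 for $s=d,d-1,\dots,t$ in turn. The number of points deleted is at most
\[
\sum_{s\ge t}(s+1)2^{d-s}=(t+2)2^{d-t+1}.
\]
For the remaining set $\rho$, no lattice flat of dimension $t$ or more lies in
$K(\rho)$. In particular $\dim A_v<t$ for every $v\in\rho$.
\end{proof}

\section{Bounds on Betti numbers}\label{s:bounds}

Let $E_k(n,r)$ be the number of primitive $k$-element subsets of
$\{0,\dots,r\}^n$. Dropping the last coordinate identifies $\Nrq$ with a subset
of $\{0,\dots,r\}^d$ that contains $\{0,\dots,\lfloor r/d\rfloor\}^d$, and it
preserves primitivity. By Theorem~\ref{t:smallest},
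\begin{equation}\label{e:cube}
E_{i+1}(d,\lfloor r/d\rfloor)\le b_i(q,r)\le E_{i+1}(d,r).
\end{equation}
It is therefore enough to estimate $E_k(d,r)$. We begin with two ways of
producing primitive sets.

\begin{lemma}[{\bf Stacking primitive sets}]\label{l:stack}
Let $\rho\subseteq\ZZ^j$ be primitive, and for each $b\in\rho$ let
$\sigma_b\subseteq\ZZ^{d-j}$ be primitive, possibly with no elements. Then
$\sigma=\bigcup_{b\in\rho}\{b\}\times\sigma_b$ is primitive.
\end{lemma}

\begin{proof}
A lattice point of $\conv\sigma$ projects to a lattice point of $\conv\rho$,
which is a vertex $b$. So it lies in the face $\{b\}\times\conv\sigma_b$ of
$\conv\sigma$, and it is a vertex of that face.
\end{proof}

The next lemma is a weak form of a theorem of Elizalde and Woods \cite{EW}. A
{\bf block} of side $L$ in $\ZZ^n$ is a translate of $\{1,\dots,L\}^n$.

\begin{lemma}\label{l:random}
Let $1\le t<n$, and let $L$ be large in terms of $n$. Choose $y_1,\dots,y_t$
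independently, each uniformly from some block of side $L$ contained in
$[-L^3,L^3]^n$. With probability at least $2^{-t}$ they form part of a basis of
$\ZZ^n$.
\end{lemma}

\begin{proof}
Suppose that $y_1,\dots,y_{j-1}$ form part of a basis, where $j\le t$. For a
prime $p$, let $H_p$ be their span modulo $p$. It has codimension at least $2$.
It suffices to show that, with probability at least $1/2$, the vector $y_j$ lies
in no $H_p$.

Membership in $H_p$ determines two coordinates modulo $p$ from the others. The
primes $p\le L$ therefore contribute a probability of at most
$\sum_{p\le L}(1/p+1/L)^2$, which is less than $0.46$ for large $L$.

For each prime $p$ some $e_l$ is not in $H_p$. Fix $l$, and consider the primes
$p>L$ with $e_l\notin H_p$. If there is one, then $y_1,\dots,y_{j-1},e_l$ are
linearly independent. They span a proper subspace of $\RR^n$, which contains
$y_j$ with probability at most $1/L$. This event does not depend on the $l^{th}$
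coordinate of $y_j$. Fix the other coordinates so that it does not occur. The
matrix with rows $y_1,\dots,y_j,e_l$ then has a nonzero maximal minor of size
$L^{O(1)}$ that is independent of the remaining coordinate. If $y_j\in H_p$, then
$p$ divides this minor. So only $O(1)$ primes $p>L$ are possible, and each
excludes at most one value of the remaining coordinate. The primes $p>L$ thus
contribute $O(1/L)$ in total.
\end{proof}

If $y_1,\dots,y_{k-1}$ form part of a basis, then $\{x,x+y_1,\dots,x+y_{k-1}\}$
is primitive for every lattice point $x$. Hence
\begin{equation}\label{e:simplices}
E_k(n,r)\gg r^{nk}\qquad\text{for } 0\le k\le n\le d .
\end{equation}
In the plane, a vector $y\in\{1,\dots,L\}^2$ with coprime entries is completed to
a basis by some $y'\in\{0,\dots,L\}^2$, and $\{x,x+y,x+y',x+y+y'\}$ is primitive.
Taking the first $k$ of these points gives
\begin{equation}\label{e:plane}
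E_k(2,r)\gg r^4\qquad\text{for } k=2,3,4 .
\end{equation}

\begin{theorem}[{\bf Main Result}]\label{t:main}
Let $q\ge3$ and $0\le i<2^{q-1}$. Let $\mu$ be the largest integer in
$\{2,\dots,q-1\}$ such that $\mu\,2^{q-1-\mu}\ge i+1$, and let $\mu=1$ if there
is no such integer. Then
\[
r^{(i+1)\mu}\ \ll\ b_i(q,r)\ \ll\ r^{(i+1)(\mu+5)}.
\]
Moreover, the largest total Betti number of the $r^{th}$ power of an ideal
generated by $q$ monomials satisfies
\[
r^{\lfloor(2^{q+1}-4)/3\rfloor}\ \ll\ \sum_{i\ge0}b_i(q,r)\ \ll\ r^{19\cdot2^{q-3}}.
\]
\end{theorem}

\begin{proof}
Put $k=i+1$. By \eqref{e:cube} we may work with $E_k(d,r)$.

\subsection*{Upper bounds}
Let $h(t)=(t+2)2^{d-t+1}$, and let $\nu(k)$ be the number of $t\in\{1,\dots,d\}$
with $h(t)\ge k$. Let $\sigma$ be a primitive set with $k$ points, and choose
$v\in\sigma$ with $\dim A_v$ minimal. Theorem~\ref{t:flats} gives $k\le h(t)$ for
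$1\le t\le\dim A_v$. Hence $\dim A_v\le\nu(k)$.

By Lemma~\ref{l:record}, the set $\sigma\setminus\{v\}$ leaves at most $C$
possibilities for $A_v$. A flat of dimension $t$ projects injectively onto some
$t$ coordinates, so it contains at most $(r+1)^t$ points of $\{0,\dots,r\}^d$.
Therefore
\[
E_k(d,r)\le C\,(r+1)^{\nu(k)}E_{k-1}(d,r).
\]
Iterating gives $E_k(d,r)\ll r^{e}$, where
\[
e=\sum_{j=1}^k\nu(j)=\sum_{t=1}^d\min\{k,h(t)\}.
\]
For every integer $u\ge0$ we have $\sum_{t>u}h(t)=(u+4)2^{d-u+1}$, and so
\begin{equation}\label{e:exponent}
e\le uk+(u+4)2^{d-u+1}.
\end{equation}
If $\mu=d$, then $e\le dk=\mu k$. If $\mu<d$, then $k>(\mu+1)2^{d-\mu-1}$, and
\eqref{e:exponent} with $u=\mu+3$ gives
\[
e\le(\mu+3)k+\frac{\mu+7}{2(\mu+1)}\,k\le(\mu+5)k .
\]
For the total, recall that $E_k(d,r)=0$ when $k>2^d$. For $k\le2^d$, the choice
$u=3$ gives $e\le 3\cdot2^d+7\cdot2^{d-2}=19\cdot2^{q-3}$.

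\subsection*{Lower bounds}
Suppose $\mu\ge2$. Write $k=\sum k_b$, where $b$ ranges over the primitive set
$\{0,1\}^{d-\mu}$ and $0\le k_b\le\mu$. Lemma~\ref{l:stack} and
\eqref{e:simplices} give
\[
E_k(d,r)\ge\prod_b E_{k_b}(\mu,r)\gg r^{\mu k}.
\]
If $\mu=1$, then $2^{d-1}<k\le2^d$. Write $k=\sum k_b$ over $b\in\{0,1\}^{d-2}$
with $2\le k_b\le4$. Now \eqref{e:plane} gives $E_k(d,r)\gg r^{2^d}\ge r^k$.

For the total, let $F_n=E_{2^n}(n,r)$. Then $F_1=r$ and $F_2\gg r^4$, and
Lemma~\ref{l:stack} gives $F_{n+2}\ge F_2F_n^4$. By induction,
$F_n\gg r^{\lfloor(2^{n+2}-4)/3\rfloor}$. Take $n=d$.
\end{proof}

In low homological degrees the order of growth can be found exactly. The
logarithm comes from a sum over normal vectors, as in Katznelson's count of
singular integer matrices \cite{Ka}.

\begin{theorem}[{\bf Exact orders in low degrees}]\label{t:low}
Let $q\ge4$. Then
\[
b_i(q,r)\asymp
\begin{cases}
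r^{(i+1)(q-1)} & \text{if } 0\le i\le q-2,\\
r^{(q-1)^2}\log r & \text{if } i=q-1,\\
r^{(i+1)(q-2)+1} & \text{if } q\le i\le 2q-5 .
\end{cases}
\]
\end{theorem}

\begin{proof}
Put $k=i+1$. The first case follows from \eqref{e:simplices} and the trivial
bound $E_k(d,r)\le(r+1)^{dk}$. Assume from now on that $k\ge d+1$.

\subsection*{Upper bounds}
For $0\ne\phi\in\ZZ^d$ let
\[
Z_\phi=\{x\in\RR^d: |x|\le dr,\ |\phi\cdot x|\le\omega\}.
\]
Call $\phi$ \emph{spanning} if the lattice points of $Z_\phi$ span $\RR^d$. In
that case their convex hull has a triangulation that uses all of them as
vertices. Each simplex has volume at least $1/d!$, so
\begin{equation}\label{e:slab}
1\le\#(Z_\phi\cap\ZZ^d)\le(d+1)!\,\mathrm{vol}(Z_\phi)\ll r^{d-1}/|\phi| .
\end{equation}

Let $\sigma\subseteq\{0,\dots,r\}^d$ be primitive and let $v\in\sigma$. We claim
that the translate $\sigma-v$ lies in $Z_\phi$ for some spanning $\phi$. If
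$\aff\sigma=\RR^d$, take for $\phi$ the linear part of a coordinate of
$\pi_\sigma$. Otherwise $\sigma-v$, together with some standard basis vectors,
spans a hyperplane $\phi^\perp$, where $\phi$ has coprime entries. This
hyperplane is spanned by $d-1$ lattice vectors of norm at most $r$. Reducing
modulo these vectors gives a lattice point $x$ with $\phi\cdot x=1$ and
$|x|\le 1+(d-1)r/2\le dr$. So $\phi$ is spanning, and the claim holds.

By \eqref{e:slab}, for some constant $C$,
\[
E_k(d,r)\ll r^d\sum_{0<|\phi|\le Cr^{d-1}}\Big(\frac{r^{d-1}}{|\phi|}\Big)^{k-1}
=r^{(d-1)k+1}\sum_{0<|\phi|\le Cr^{d-1}}|\phi|^{1-k}.
\]
The last sum is $O(\log r)$ for $k=d+1$, and it is bounded for $k\ge d+2$.

\subsection*{Lower bounds}
If $d+2\le k\le2d-2$, write $k=k_0+k_1$ with $1\le k_0,k_1\le d-1$. Stacking over
the $r$ sets $\{t,t+1\}\subseteq\{0,\dots,r\}$ and using \eqref{e:simplices}
gives $E_k(d,r)\gg r\cdot r^{(d-1)k}$.

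Now let $k=d+1$. Let $\phi\in\ZZ^d$ have coprime entries and $|\phi|\le r^{1/4}$.
The lattice $\Lambda=\phi^\perp\cap\ZZ^d$ has rank $d-1\ge2$ and determinant
$\asymp|\phi|$. Choose a reduced basis of $\Lambda$, so that the product of the
lengths of the basis vectors is $O(|\phi|)$. Each basis vector then has length
$O(|\phi|)$, and there is $u\in\ZZ^d$ with $\phi\cdot u=1$ and $|u|\ll|\phi|$.

In the coordinates of this basis, partition $\Lambda$ into blocks of side
$L=\lfloor\sqrt r\rfloor$. They have diameter $O(r^{3/4})$ in $\RR^d$. Let $Y$ be
the union of the blocks that lie in the Euclidean ball of radius $r$ about the
origin. Comparing volumes gives $\#Y\gg r^{d-1}/|\phi|$. By Cramer's rule, the
coordinates of the points of $Y$ are $O(r)$.

Apply Lemma~\ref{l:random} to each choice of blocks. It shows that, for a
proportion $\gg1$ of the tuples $(y_1,\dots,y_{d-2},y)\in Y^{d-1}$, each of the
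sets $\{y_1,\dots,y_{d-2}\}$ and $\{y\}$ is part of a basis of $\Lambda$. After
discarding a proportion of at most $1/L$, we may also assume that $y$ is not in
the span of the $y_j$. For such a tuple, any $x\in\{0,\dots,r\}^d$ and any
$x'\in x+u+Y$, consider
\[
\{x,\ x+y_1,\ \dots,\ x+y_{d-2}\}\ \cup\ \{x',\ x'+y\}.
\]
The two parts are primitive and lie on consecutive levels of $\phi$. By
Lemma~\ref{l:stack}, applied in coordinates in which $\phi$ is the first, their
union is primitive. It is affinely independent and lies in a fixed cube of side
$O(r)$. The ordered list of its points determines $\phi$ and all the other
choices, so each set arises at most $(d+1)!$ times. For some integer $C$ we
obtain
\[
E_{d+1}(d,Cr)\gg\sum_\phi r^d\Big(\frac{r^{d-1}}{|\phi|}\Big)^d
=r^{d^2}\sum_\phi|\phi|^{-d}\gg r^{d^2}\log r .
\]
For the last step, note that the sum of $|\phi|^{-d}$ over all nonzero $\phi$
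with $|\phi|\le r^{1/4}$ is $\gg\log r$, and is at most $\zeta(d)$ times the sum
over those with coprime entries.
\end{proof}

\begin{remark}\label{r:open}
For $q\ge4$ and $i>2q-5$ the exact exponent remains open. We do not know whether
$\lfloor(2^{q+1}-4)/3\rfloor$ is the true exponent of the largest total Betti
number.
\end{remark}

\section{Square-free ideals: How much smaller are the bounds?}\label{s:squarefree}

For $a\in\RR^q$ and $A\subseteq[q]$ write $a(A)=\sum_{j\in A}a_j$. The extremal
ideal $\E_q$ is generated by the monomials $\epsilon_j=\prod_{A\ni j}x_A$ for
$j\in[q]$, where there is one variable for each nonempty $A\subseteq[q]$. The
exponent of $x_A$ in $\epsilon^a=\prod_j\epsilon_j^{a_j}$ is $a(A)$. By
\cite[Theorem 7.9]{Lr}, $\beta_i(I^r)\le\beta_i(\E_q^r)$ for every ideal $I$
minimally generated by $q$ square-free monomials. We obtain small resolutions by
the generic deformation method of \cite{BPS}, with two different rules for
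breaking ties.

\begin{definition}[{\bf The simplicial complex $\DD(<)$}]
Let $<$ be a total order on $\Nrq$. For nonempty $A\subseteq[q]$, write $a<_Ab$
if $a(A)<b(A)$, or if $a(A)=b(A)$ and $a<b$. Let $g_a$ be the monomial in which
the exponent of $x_A$ is the position of $a$ in the order $<_A$. We let $\DD(<)$
be the Scarf complex of the ideal $(g_a:a\in\Nrq)$, viewed as a complex on
$\Nrq$.
\end{definition}

If $g_a\mid g_b$, then $a\le b$ in every coordinate and so $a=b$. Thus the $g_a$
are minimal generators. Since the label of a nonempty face $\sigma$ of $\DD(<)$
is unique, the following hold.
\begin{itemize}
\item[(D1)] Each $b\in\sigma$ is the largest element of $\sigma$ in some order
$<_A$.
\item[(D2)] Each $c\in\Nrq\setminus\sigma$ is larger than all elements of
$\sigma$ in some order $<_A$.
\end{itemize}

\begin{lemma}\label{l:deform}
The complex $\DD(<)$ supports a free resolution of $I^r$ for every ideal $I$
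generated by $q$ square-free monomials.
\end{lemma}

\begin{proof}
The exponent of a variable $x$ in $\m^a$ is $a(A)$, where
$A=\{j:x\mid m_j\}$. So for any monomial $M$, the set $\{a:\m^a\mid M\}$ is an
intersection of initial segments of the orders $<_A$. It therefore equals
$\{a:g_a\mid M'\}$ for some monomial $M'$. The subcomplex induced on it is empty
or acyclic by Theorems~\ref{t:Scarf} and~\ref{t:BPS}. Now apply
Theorem~\ref{t:BPS} to $I^r$.
\end{proof}

The first result uses a standard estimate from integer programming. The order of
growth it gives is optimal, since $\E_q^r$ has $\binom{q+r-1}r$ minimal
generators.

\begin{theorem}[{\bf A resolution of linear size}]\label{t:linear}
Let $<$ be the lexicographic order and let $G=(2d^{1+d/2}+1)^d$. Then each vertex
of $\DD(<)$ has at most $G$ neighbors. In particular, $\DD(<)$ has at most
$2^G\binom{q+r-1}{r}=O(r^{q-1})$ faces.
\end{theorem}

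\begin{proof}
Let $\{a,b\}$ be an edge. Let $\Gamma$ be the cone of all $x\in\RR^q$ such that,
for each $A$, we have $x(A)\ge0$ if $b(A)\ge a(A)$, and $x(A)\le0$ if
$b(A)\le a(A)$. This cone is pointed and lies in the hyperplane $x([q])=0$. Each
extreme ray spans the solution space of $d$ independent equations with
coefficients $0$ and $1$. By the rules of Cramer and Hadamard, it is generated by
an integer vector of norm at most $d^{d/2}$. By Carath\'eodory's theorem,
$b-a=\sum_{j}\lambda_jz_j$ with at most $d$ such vectors $z_j$ and with
$\lambda_j\ge0$.

Suppose $\lambda_1>1$. Interchanging $a$ and $b$ if necessary, we may assume that
$z_1$ is lexicographically negative. The point $c=a+z_1$ lies between $a$ and $b$
in each coordinate, so $c\in\Nrq$, and it differs from $a$ and $b$. If
$z_1(A)\le0$, then $c<_Aa$. If $z_1(A)>0$, then $c(A)<b(A)$. This contradicts
(D2). Hence every $\lambda_j\le1$, and $|b-a|\le d^{1+d/2}$.
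\end{proof}

We now fix $r$ and let $q$ grow. The following formula is the one proposed in
\cite[Question 1.7(2)]{CDF}, with an exponentially small error term. The lower
bound is from \cite{EFSS}.

\begin{theorem}[{\bf Betti numbers of powers of extremal ideals}]\label{t:extremal}
Fix $r\ge2$ and $\delta>0$. There is $\gamma>0$ such that, for all large $q$ and
all $i\ge\delta\binom qr$,
\[
\binom{\binom qr}{i+1}\ \le\ \beta_i(\E_q^r)\ \le\
\big(1+e^{-\gamma q}\big)\binom{\binom qr}{i+1}.
\]
\end{theorem}

\begin{proof}
Put $N=\binom qr$ and $k=i+1$. Identify the points of $\Nrq$ whose entries are
$0$ and $1$ with the $r$-subsets of $[q]$, and call the other points
\emph{multiple}.

Let $\sigma$ be a family of $r$-sets, and suppose $\epsilon^c\mid M_\sigma$. The
exponents of the variables $x_{\{j\}}$ show that $c$ is an $r$-set, and the
exponent of $x_c$ then shows that $c\in\sigma$. So $\sigma$ is a face of the
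Scarf complex of $\E_q^r$, and Theorem~\ref{t:Scarf} gives the lower bound.

For the upper bound, define the \emph{residue} of an $r$-set to be the sum of its
elements reduced modulo $q$ to $\{0,\dots,q-1\}$. Choose the order $<$ so that
the $r$-sets come first, by weakly increasing residue, followed by the multiple
points. By Lemma~\ref{l:deform} it suffices to count the faces of $\DD(<)$ with
$k$ vertices. At most $\binom Nk$ of them have no multiple point.

A \emph{line} is the family of $r$-sets that contain a given $(r-1)$-set. Its
$q-r+1$ members have distinct residues. Call an $r$-set \emph{good} if its
residue is less than $q-r$. Each line has at least $q-2r+1$ good members, and at
least one member that is not good. So if $b$ is good and $j\in b$, then $b$ has
an immediate successor $b^j$ in the line through $b\setminus\{j\}$. Put
\[
S(b)=\{b\}\cup\{b^j:j\in b\}.
\]
This family has $r+1$ members, and each $r$-set belongs to at most $r+1$ of the
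families $S(b)$.

\subsection*{Claim}
\emph{If a face $\sigma$ contains a multiple point $a$, and $b$ is a good set
containing the support of $a$, then $S(b)\not\subseteq\sigma$.}

\subsubsection*{Proof of Claim}
Suppose $S(b)\subseteq\sigma$, and let $A\subseteq[q]$ be nonempty. If
$b\subseteq A$, then $a(A)=r=b(A)$ and so $b<_Aa$. Otherwise choose
$j\in b\setminus A$. Then $b^j(A)\ge b(A)$ and so $b<_Ab^j$. This contradicts
(D1).

\medskip
Fix a set $Z$ of $z\ge1$ multiple points. The support of each of them lies in all
members of some line, and each $r$-set contains the supports of fewer than $4^r$
points of $\Nrq$. So at least $z(q-2r+1)4^{-r}$ good sets $b$ contain the support
of a point of $Z$. Each $S(b)$ meets at most $(r+1)^2$ of the families $S(b')$,
counting itself. For large $q$ we can therefore select $t\ge\kappa qz$ of these
good sets with pairwise disjoint $S(b)$, where $\kappa>0$ depends only on $r$.

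Let $X$ be the number of faces with $k$ vertices whose set of multiple points is
$Z$. By the Claim, such a face omits a member of each selected family, so
$k-z\le N-t$. When $\kappa q>1$, it follows that $X=0$ for $k\ge N$. Suppose
$k<N$, and form a random family by including each $r$-set independently with
probability $p=k/N\ge\delta$. Then
\[
X\,p^{k-z}(1-p)^{N-k+z}\le(1-p^{r+1})^t .
\]
Since $k$ is the most likely size of this family,
$\binom Nkp^k(1-p)^{N-k}\ge1/(N+1)$. Using $p/(1-p)\le N$, we obtain
\[
X\le\binom Nk(N+1)\,N^z\exp(-\delta^{r+1}\kappa qz).
\]
There are at most $q^{rz}$ choices of $Z$. Hence the number of faces with $k$
vertices that contain a multiple point is at most
\[
\binom Nk(N+1)\sum_{z\ge1}\Big(q^rN\exp(-\delta^{r+1}\kappa q)\Big)^z .
\]
For large $q$ this is at most $e^{-\gamma q}\binom Nk$, with
$\gamma=\delta^{r+1}\kappa/2$.
\end{proof}

\end{document}
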